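\documentclass[twocolumn,prl,amsmath,amssymb]{revtex4}
\begin{document}

\title{Line shape of Efimov trimer association in a strongly modulated field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the loss spectrum of a thermal Bose gas in which a modulated magnetic field associates Efimov trimers from free atoms near the atom-dimer threshold. The dimer and trimer peaks follow from one formula, which sums all orders of the modulation that are enhanced by the trimer size or the thermal wavelength. The separation of the peaks differs from the trimer binding energy by a thermal shift of up to $2k_BT$ and by a logarithmically enhanced drive shift. We find the coefficient of the logarithm exactly and bound the higher orders from both sides. At finite drive the trimer line never merges with the dimer line. It heads an infinite series of lines, whose accumulation we obtain in closed form.
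\end{abstract}

\maketitle

Three bosons with a large scattering length $a$ support a geometric series of Efimov trimers~\cite{Efimov,BH,NE}. For $a>0$ each trimer approaches the energy of the shallow dimer, $-E_d=-\hbar^2/ma^2$, and meets it at $a=a_*$. Close to this point the trimer is a halo in which one atom is loosely bound to the dimer. Its size is the atom-dimer scattering length~\cite{BH},
\begin{equation}
a_{ad}=a\{1.46+2.15\cot[s_0\ln(a/a_*)+i\eta_*]\},\tag{1}
\end{equation}
where $s_0=1.00624$ and $\eta_*$ describes decay to deep dimers. For $\eta_*\to0$ the trimer lies $\delta E=3\hbar^2/4ma_{ad}^2$ below the dimer.

Machtey \emph{et al.}~\cite{Machtey} associated such trimers from free $^7$Li atoms by modulating the bias field strongly. They identified the separation of two loss peaks with $\delta E$, taking the shifts due to temperature and drive to be common to both. The separation stayed resolvable where universal theory predicts that it should not. Interferometry has since reached smaller $\delta E$ and found the level surviving into the atom-dimer continuum~\cite{Yudkin19,Yudkin24}.

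Existing theories do not give this spectrum. Trimer association rates have been calculated with the golden rule, for a spin-flip transition~\cite{TR} and for multipole couplings~\cite{BB}. Pulsed modulation has been simulated for three trapped atoms~\cite{Bougas}. Strong continuous modulation is known to induce a two-body Feshbach resonance~\cite{Smith,Sykes,Guthmann}, and Sykes \emph{et al.}~\cite{Sykes} showed in the Born-Oppenheimer approximation that it tunes the three-body parameter of a heavy-heavy-light system. Trimers dressed by a Rabi drive have been studied in other mixtures~\cite{Rabi,Slowinski}.

Here we solve the continuously driven problem for three identical bosons near $a_*$. We obtain the loss rate, Eq.~(7), and evaluate it for weak drive in Eqs.~(8)--(10). We then locate the trimer line at arbitrary drive, Eqs.~(12), (13) and (16). The solution is exact in the limit of small relative modulation $\epsilon$, with $\epsilon^2a_{ad}/a$ and $\epsilon^2\lambda_T/a$ held at arbitrary values, where $\lambda_T$ is the thermal wavelength. The passage to this limit uses the usual power counting of zero-range theory. It leaves one short-distance constant, which we do not calculate.

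We set $\hbar=m=1$ and take
\[
\frac1{a(t)}=\frac1a\Big[1+\epsilon\cos\omega t+\frac{\epsilon^2}{2}\cos2\omega t\Big],\qquad \omega\approx E_d .
\]
To order $\epsilon^2$ this is the sinusoidal $a(t)$ of Ref.~\cite{Sykes}. The Floquet components $f_n(\mathbf p)$ of the spectator function obey the Skorniakov--Ter-Martirosian equations
\begin{multline}
\Big[M(E+n\omega)-\frac1a\Big]f_n=\frac{\epsilon}{2a}(f_{n+1}+f_{n-1})\\
+\frac{\epsilon^2}{4a}(f_{n+2}+f_{n-2}),\tag{2}
\end{multline}
with Efimov's boundary condition at large $p$. Here
\begin{multline}
M(E)f(\mathbf p)=\sqrt{\tfrac34p^2-E}\,f(\mathbf p)\\
-8\pi\!\int\!\frac{d^3q}{(2\pi)^3}\frac{f(\mathbf q)}{p^2+q^2+\mathbf p\cdot\mathbf q-E},\tag{3}
\end{multline}
and $E$ stands for $E+i0$.

The free atoms enter in the channel $n=0$, and the resonant dimer is in $n=-1$. For momenta far below $1/a$,
\begin{align*}
[M(E)-1/a]^{-1}&\simeq-a-a^2M(E),\\
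M(E-\omega)-1/a&\simeq\tfrac a2\big(\tfrac34p^2+\omega-E_d-E\big),\\
M(E-2\omega)-1/a&\simeq(\sqrt2-1)/a .
\end{align*}
The exchange terms omitted from the last two lines are smooth at small momenta. Since $f_0\simeq-\epsilon f_{-1}/2$, the two sources of $f_1$ in Eq.~(2) cancel at order $\epsilon^2$. Eliminating $f_0$ and $f_{-2}$ and multiplying by $2/a$, we find that $f_{-1}$ is governed by
\begin{equation}
A=\tfrac34p^2+\nu-E+\frac{M(E)}{R},\qquad R=\frac{2a}{\epsilon^2}.\tag{4}
\end{equation}
The detuning $\nu=\omega-E_d[1+\epsilon^2/\sqrt2+O(\epsilon^4)]$ is measured from the shifted dimer line. Both $R$ and this shift agree with Ref.~\cite{Sykes}. For momenta of order $1/R$ the neglected long-range terms are smaller by $\epsilon^2$.

The smooth terms and the momenta $p\gtrsim1/a$ add an atom-dimer contact interaction $U$. Because of the nearby trimer, $U$ is resonant. We therefore have Petrov's narrow-resonance model~\cite{Petrov} with a contact term, which is known from static resonances~\cite{PP} and must here be summed to all orders.

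If the field is a pure sinusoid, so that the second harmonic in $1/a(t)$ is absent, $f_1$ survives and adds $-i/4R^2$ to $\nu$. This leaves the results of first order in $1/R$ unchanged. It does add two-body loss to the dimer peak, and it blurs the structure at $\nu\lesssim1/R^2$. Suppression of such loss by a second harmonic was demonstrated in Ref.~\cite{Guthmann}.

We need the known diagonal form of $M$ for $s$ waves~\cite{GME}. For $E=-k^2$ set $p=(2k/\sqrt3)\sinh x$ and $\chi(x)=pf\cosh x$, extended as an odd function. The factorization
\begin{multline*}
p^2+q^2\pm pq+k^2\\
=\tfrac{k^2}{3}[2\cosh(x+x')\mp1][2\cosh(x-x')\pm1]
\end{multline*}
gives $pMf=k\hat D\chi$. The operator $\hat D$ is the identity minus convolution with the positive even kernel $\frac{4}{\sqrt3\pi}\ln\frac{2\cosh x+1}{2\cosh x-1}$. Its Fourier symbol is
\begin{equation}
D(s)=1-\frac{8\sinh(\pi s/6)}{\sqrt3\,s\cosh(\pi s/2)},\tag{5}
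\end{equation}
so that $D(s_0)=0$ and $D_0\le D(s)<1$, with $D_0=D(0)=1-4\pi/3\sqrt3\approx-1.418$. At $E=0$ the same operator acts in the variable $\ln p$, and $pMf=(\sqrt3/2)\hat D(p^2f)$.

Let $g$ solve $Ag=1$, and put $\Pi=\int_{p<\Lambda}g\,d^3p/(2\pi)^3$. At large momentum
\[
g\simeq\frac{4}{3p^2}-\frac{8\sqrt3D_0}{9Rp^3},
\]
so $\Pi$ has a linear and a logarithmic divergence. The finite function
\begin{equation}
G(E,\nu)=\lim_{\Lambda\to\infty}\Big[\frac{2\Lambda}{\pi}+\frac bR\ln\Lambda a-3\pi\Pi\Big]\tag{6}
\end{equation}
is obtained with
\[
b=-\frac{4D_0}{\sqrt3\pi}=\frac{16}{9}-\frac{4}{\sqrt3\pi}\approx1.043 .
\]
Repeated contact scattering sums to $1/(U^{-1}+\Pi)=3\pi/(\alpha-G)$, where $\alpha=3\pi/U+2\Lambda/\pi+(b/R)\ln\Lambda a$.

Without drive, $G=\kappa\equiv\sqrt{4(\nu-E)/3}$ and $\alpha=1/a_{ad}$. The drive changes the kernel at $p\sim1/a$ by a relative amount $\epsilon^2$. Hence $\alpha=1/a_{ad}+c/R$, where $c$ is a complex number of order one that is independent of $E$ and $\nu$. This is the constant that we leave open.

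Both peaks lie at $\nu>0$, where the only continuum is that of three free atoms. Let $\psi_i$ be the atom-dimer component, at contact, of the scattering state $i$ for $U=0$. Since $A^{-1}$ is the atom-dimer block of the resolvent of a Hermitian two-channel Hamiltonian,
\[
\sum_i|\psi_i|^2\delta(E-E_i)=\frac{{\rm Im}\,\Pi}{\pi}=\frac{Y}{3\pi^2},\qquad Y\equiv-{\rm Im}\,G .
\]
The contact term replaces $\psi_i$ by $\psi_i/(1+U\Pi)$. The state then decays at the rate
\[
\frac{-2\,{\rm Im}\,U\;|\psi_i|^2}{|1+U\Pi|^2}=\frac{6\pi\,{\rm Im}\,\alpha\;|\psi_i|^2}{|\alpha-G|^2}.
\]
In a dilute gas each state has occupation $(n\lambda_T^3)^3e^{-E/k_BT}$, the center of mass contributes $3^{3/2}/\lambda_T^3$, and each event removes three atoms. The coefficient in $\dot n=-K_3n^3$ is therefore
\begin{equation}
K_3=K_u\int_0^\infty\!\frac{dE}{k_BT}\,e^{-E/k_BT}\,\frac{4Y\,{\rm Im}\,\alpha}{|\alpha-G(E,\nu)|^2},\tag{7}
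\end{equation}
where $K_u=36\sqrt3\pi^2\hbar^5/m^3(k_BT)^2$ is the unitarity limit~\cite{Rem}. Equation~(7) holds to all orders in $1/R$. It describes the steady state, and it applies when the drive dissociates a dimer faster than collisions destroy it. In this regime both peaks are three-body losses, so their ratio does not depend on density.

For weak drive we write $G=\kappa+G_1/R+O(R^{-2})$. With $u=1/(p^2+\kappa^2)$,
\[
G_1=\lim_{\Lambda\to\infty}\Big[\frac{16\pi}{3}\int_{p<\Lambda}\frac{d^3p}{(2\pi)^3}\,uMu+b\ln\Lambda a\Big].
\]
Define $\vartheta$ by $\sin^2\vartheta=\nu/E$. Then $pu\cosh x=\sqrt3h/2k$, where $h=\sinh2x/(\cosh2x+\cos2\vartheta)$. The first term of $G_1$ becomes $\frac{4}{\sqrt3\pi}\int h\hat Dh\,dx$, taken from $0$ to $\ln(\sqrt3\Lambda/k)$. The sine transform of $h$ is $\frac\pi2\cosh(\vartheta s)/\sinh(\pi s/2)$. In Parseval's identity its $1/s$ singularity carries the cutoff dependence, and what remains is
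\begin{multline}
G_1=b\ln\frac{ka}{\sqrt3}\\
+\frac{2}{\sqrt3}\int_0^\infty\!ds\Big[\frac{D(s)\cosh^2\vartheta s}{\sinh^2(\pi s/2)}-\frac{4D_0}{\pi^2s^2}\Big].\tag{8}
\end{multline}
This is analytic in $E$ and continues to $E>0$ with $k=-i\sqrt E$. The expansion requires $|\kappa|R\gg1$ and $|E-\nu|\gg\sqrt E/R$, which excludes a window as wide as the driven dimer level.

For $0<E<\nu$ we have $\vartheta=\pi/2-i\sigma$, with $\cosh^2\sigma=\nu/E$. The direct term of $D$ is continued with the first of the following integrals, and the imaginary part of the exchange term reduces to the second:
\begin{align*}
\int_0^\infty\frac{\sinh^2\vartheta s}{\sinh^2(\pi s/2)}\,ds&=\frac{1-2\vartheta\cot2\vartheta}{\pi},\\
\int_0^\infty\frac{\sinh(\pi s/6)\sin2\sigma s}{s\sinh(\pi s/2)}\,ds&=\arctan\frac{\tanh2\sigma}{\sqrt3}.
\end{align*}
They give
\[
-{\rm Im}\,G_1=\frac{\pi b}{2}+\frac{2}{\sqrt3}\coth2\sigma-\frac{16}{3}\arctan\frac{\tanh2\sigma}{\sqrt3}.
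\]
In terms of $w=e^{-4\sigma}=\big[(\sqrt\nu-\sqrt{\nu-E})/(\sqrt\nu+\sqrt{\nu-E})\big]^2$, this is
\begin{equation}
Y=\frac1R\Big[\frac{4}{\sqrt3}\,\frac{w}{1-w}+\frac{16}{3}\arctan\frac{\sqrt3\,w}{2+w}\Big].\tag{9}
\end{equation}
For small $w$, $RY=4\sqrt3\,w+O(w^3)$. This leading term has the energy dependence found for the spin-flip transition in Ref.~\cite{TR}.

The two peaks can now be read from Eq.~(7). For $E>\nu$, the leading order of $G$ depends only on $E-\nu$. This part of the integral is thus a constant times $e^{-\nu/k_BT}$. It is absent for $\nu<0$, where a free pair cannot reach the dimer. The dimer peak is therefore an edge at $\nu=0$, with no thermal shift.

The trimer appears at an energy $E_0<\nu$, where ${\rm Re}(\alpha-G)=0$. Since $d\kappa/dE=-2/3\kappa$, it has a decay width $\Gamma_0=3\kappa\,{\rm Im}\,\alpha$ and a stimulated width $\Gamma_{\rm rf}=3\kappa Y$. If both are small compared with $k_BT$ and $\delta E$, it contributes
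\begin{equation}
\frac{K_3}{K_u}=\frac{2\pi}{k_BT}\,\frac{\Gamma_0\Gamma_{\rm rf}(E_0)}{\Gamma_0+\Gamma_{\rm rf}(E_0)}\,e^{-E_0/k_BT}.\tag{10}
\end{equation}
This is the thermal average of the Lorentzian assumed in Ref.~\cite{TR}. The line starts at the detuning $\nu_0$ where $E_0=0$, and it peaks at $\nu\simeq\nu_0+E_0$.

For $k_BT\ll\delta E$ we have $\Gamma_{\rm rf}\propto E_0^2$. Maximizing Eq.~(10) then gives $E_0=\tau k_BT$, where $\tau+S\tau^3=2$ and $S=\Gamma_{\rm rf}(k_BT)/\Gamma_0$. An unsaturated trimer peak is thus displaced by $2k_BT$, and saturation reduces the displacement. When $k_BT$ is comparable to $\delta E$ and $S\ll1$, using $Y\propto w$ gives $E_0=2k_BT\sqrt{\delta E/(\delta E+E_0)}$.

We next locate the onset at arbitrary drive. For weak loss it solves $G(0,\nu_0)=\alpha$, and from here on we take $\alpha$ real. Let $y=\ln(\sqrt3pR/2)$, $\chi=3p^2g/4$ and $\gamma=R\sqrt\nu$. At $E=0$, the equation $Ag=1$ and Eq.~(6) become
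\begin{gather}
(e^y+\gamma^2e^{-y}+\hat D)\chi=e^y,\tag{11}\\
RG=b\ln\frac{2a}{\sqrt3R}-\frac{4F}{\sqrt3\pi},\notag\\
F=\lim_{Z\to\infty}\Big[\int_{-\infty}^Ze^y\chi\,dy-e^Z+D_0Z\Big].\notag
\end{gather}
Whenever $\xi=|D_0|/2\gamma\approx0.82/\kappa R$ is less than one, we claim that
\begin{gather}
G(0,\nu)=\kappa+\frac{b\ln\kappa a+C}{R}-\rho,\notag\\
\frac{\kappa\xi^2}{1+\xi}\le\rho\le\frac{2\kappa\xi^2}{1-\xi},\tag{12}
\end{gather}
where $\rho$ contains all higher orders and
\[
C=\frac1{\sqrt3}\int_0^\infty\Big[\frac{D(s)}{\sinh^2(\pi s/2)}-\frac{4D_0}{\pi^2s^2}\Big]ds .
\]

The first-order term is the limit $E\to0^-$ of Eq.~(8). In that limit $\vartheta=it$ with $t\simeq\ln(\sqrt3\kappa/k)\to\infty$, and the integral term tends to $bt+C$.

To bound $\rho$, set $x=y-\ln\gamma$. Equation~(11) reads $(2\cosh x+\hat D/\gamma)\chi=e^x$, with zeroth-order solution $\chi_0=1/(1+e^{-2x})$. Applying the resolvent identity twice gives exactly
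\[
\rho=\frac{2\kappa}{\pi\gamma^2}\,\big\langle\varphi\big|(2\cosh x+\hat D/\gamma)^{-1}\big|\varphi\big\rangle,\qquad\varphi=-\hat D\chi_0 .
\]
Because $\|\hat D\|=|D_0|$, the operator in parentheses lies between $2(1-\xi)\cosh x$ and $2(1+\xi)\cosh x$. The exchange kernel is even and positive, with integral $1-D_0>2$. Since $\chi_0$ is positive and increasing, it follows that $\varphi\ge0$. Also $\chi_0(x)+\chi_0(-x)=1$ implies $\varphi(x)+\varphi(-x)=|D_0|$. Hence $\varphi^2(x)+\varphi^2(-x)$ lies between $D_0^2/2$ and $D_0^2$, and
\[
\frac{\pi D_0^2}{8}\le\int\frac{\varphi^2\,dx}{2\cosh x}\le\frac{\pi D_0^2}{4}.
\]
This proves Eq.~(12).

Solving $G=\alpha$ for $a\ll a_{ad}\ll R$, with $\nu_0=3\kappa^2/4$, gives the differential drive shift
\begin{equation}
\nu_0-\delta E=\Big(\frac43-\frac{\sqrt3}{\pi}\Big)\epsilon^2E_d\,\frac{a}{a_{ad}}\Big[\ln\frac{a_{ad}}{a}+O(1)\Big].\tag{13}
\end{equation}
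The unknown $c$ enters only the $O(1)$ term. The logarithm arises because $M$ scales as $1/r$ inside the halo. The drive lets the third atom exchange with a constituent of the dimer, which produces a Coulomb-like attraction. At $a=a_*$, where $\delta E=0$, Eq.~(12) gives $\kappa R\simeq b\ln(R/a)$. The lines are then still separated, by $\nu_0\simeq\frac34b^2\epsilon^4(\ln\epsilon)^2E_d$ to leading logarithmic accuracy.

In fact the lines do not merge for any $\alpha$. Since $A(0,\nu)=A(0,0)+\nu$, we have
\[
\frac{\partial G}{\partial\nu}=3\pi\int\frac{d^3p}{(2\pi)^3}\,g^2>0
\]
between the poles of $G$. The poles are the triatomic resonances of the ordinary narrow-resonance model, whose scattering length here is $-1/R\nu$. The first of these resonances occurs at a scattering length of $-10.9R$~\cite{NE}, that is, at $\nu_c\approx0.092/R^2$.

The exchange kernel has one sign, so the corresponding ground-state eigenfunction is positive and overlaps the constant source. Thus $G\to-\infty$ as $\nu$ decreases to $\nu_c$, while $G\to+\infty$ at large $\nu$ by Eq.~(12). For every real $\alpha$ there is therefore exactly one onset with
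\begin{equation}
\nu_0>\nu_c\approx0.023\,\epsilon^4E_d .\tag{14}
\end{equation}
This includes $a_{ad}<0$, where the undriven trimer no longer exists. A further line lies between each pair of consecutive poles.

We find the accumulation of these lines by asymptotic matching for $\gamma\ll1$, extending the Mellin method of Gogolin, Mora and Egger~\cite{GME} to include the contact term. The recurrence $X(z+1)=-D(iz)X(z)$ is solved by
\begin{gather}
X(z)=\frac{\Gamma(z+is_0)\Gamma(z-is_0)\Gamma(2-z)}{\Gamma(1+z)}\,e^{\Omega(z)},\tag{15}\\
\Omega(z)=-\frac12\int_{-\infty}^{\infty}\!ds\,\cot[\pi(z-is)]\,\ln\frac{D(s)(s^2+1)}{s^2-s_0^2}.\notag
\end{gather}
The integral defines $\Omega$ for $0<{\rm Re}\,z<1$, and it is continued analytically from there. The poles of the cotangent make $\Omega(is+1)-\Omega(is)$ equal to the logarithm under the integral, and the Gamma functions supply the remaining factor $(z^2+s_0^2)/(1-z^2)$.

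For $e^y\gg\gamma^2$ the second term of Eq.~(11) is negligible. Its solutions are then
\[
\chi=-\int\frac{dz}{2\pi i}\,e^{-zy}\,\frac{X(z)}{X(0)}\,(\pi\cot\pi z+v),
\]
with $v$ arbitrary. The contour runs upward in $|{\rm Re}\,z|<1$, with $\pm is_0$ on its left and $0$ on its right. To verify this, shift the contour by one unit in $e^y\chi$. The recurrence cancels $\hat D\chi$, and the pole at $z=0$ yields the source $e^y$. The term proportional to $v$ is the source-free solution of Ref.~\cite{GME}.

The Mellin transform of $\chi-1$ is $-X(z)(\pi\cot\pi z+v)/X(0)$, and $F$ is its finite part at $z=1$. Using $X(1)=-D_0X(0)$, we obtain $F=D_0[v+X'(1)/X(1)]$.

For $\gamma^2\ll e^y\ll1$ the poles at $\pm is_0$ dominate, so that
\[
\chi\propto{\rm Re}\big[re^{-is_0y}(v-i\pi\coth\pi s_0)\big],
\]
where $r$ is the residue of $X$ at $is_0$. For $e^y\ll1$ we may instead drop both terms $e^y$ in Eq.~(11). The reflection $y\to\ln\gamma^2-y$ then gives the source-free problem. Its regular solution behaves in the overlap region as ${\rm Re}[re^{-is_0(\ln\gamma^2-y)}]$.

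Equating the phases of the two forms gives $v=-\pi\coth(\pi s_0)\cot[s_0\ln(\nu/\nu_*)]$, where $s_0\ln(R^2\nu_*)=2\arg r$. Up to corrections that vanish with $\gamma$, the lines $\nu_j$ therefore obey
\begin{equation}
\cot\Big(s_0\ln\frac{\nu_j}{\nu_*}\Big)=\frac{\ln\frac{2a}{\sqrt3R}+\frac{X'(1)}{X(1)}-\frac{R\alpha}{b}}{\pi\coth\pi s_0}.\tag{16}
\end{equation}
Consecutive detunings differ by the factor $e^{\pi/s_0}\approx22.7$. For $|R\alpha|\to\infty$ they reduce to the thresholds of Ref.~\cite{GME}. Sweeping $R\alpha$, through the bias field or the amplitude, moves the three-body parameter of the series through a full Efimov period. Resolving the series requires $k_BT\lesssim\nu_j$ and the two-harmonic waveform.

We finally compare these shifts with the scales of Ref.~\cite{Machtey}. A trimer signal was seen there at $E_d\approx h\times2.8$~MHz, with a resolution limit of about $110$~kHz. For $a_*=288a_0$, where $a_0$ is the Bohr radius, Eq.~(1) gives $a_{ad}\approx6.5a$ and $\delta E\approx h\times50$~kHz at this point. At $1.5\,\mu$K the thermal shift of a narrow unsaturated line is about $45$~kHz. The full amplitude of $1.6$~G corresponds to $\epsilon\approx0.17$~\cite{Gross}, for which the logarithm in Eq.~(13) adds about $20$~kHz. Together the two shifts are comparable to $\delta E$, and both have the sign of the reported deviation from universality.

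These numbers are only estimates. The logarithm is not large, the real line need not be narrow, and the amplitudes of the individual scans were not reported. The shifts also do not bear on the interferometric evidence for a nonuniversal level~\cite{Yudkin19,Yudkin24}. They do show that $\delta E$ should be extracted by fitting Eq.~(7) at several amplitudes and extrapolating $\alpha$ to $\epsilon=0$. The same measurement would determine $c$.

In conclusion, we have obtained the full double-peak spectrum for association of halo Efimov trimers from three free identical bosons, beyond the golden rule and at finite temperature. It gives the corrections needed to convert a peak separation into a binding energy. It also predicts that the modulation itself binds a trimer beyond $a_*$ and creates a series of Efimov states with a tunable three-body parameter.

\end{document}
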